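\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sign-changing blowing-up solutions in dimensions four and five]{A short construction of sign-changing blowing-up solutions for the Brezis--Nirenberg problem in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RN$, $N=4,5$, be a smooth bounded symmetric domain and let $p=\frac{N+2}{N-2}$. We give a short proof of the result of Iacopetti and Vaira that, for $\lambda$ close to the first eigenvalue, the problem
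$$-\Delta u=\lambda u+|u|^{p-1}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega$$
has a sign-changing solution shaped like a bubble minus a small multiple of the first eigenfunction. Both dimensions are treated at once. With $|u|^{p-1}u$ as the unknown, the linear theory reduces to the Fredholm alternative for one fixed operator on $\RN$. For $N=4$ the concentration scale in the original statement has to be corrected. We prove the corrected statement and show that no other scale is possible.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This note is about the Brezis--Nirenberg problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=\lambda u+|u|^{p-1}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\RN$, with $N=4,5$ and $p=\frac{N+2}{N-2}$. We write $\lambda_1<\lambda_2$ for the first two Dirichlet eigenvalues of $-\Delta$, and $e_1$ for the positive first eigenfunction with $\int_\Omega e_1^2=1$.

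Positive solutions of \eqref{BN} exist for $0<\lambda<\lambda_1$, by the work of Brezis and Nirenberg \cite{BN}. In a ball, Atkinson, Brezis and Peletier \cite{ABP} found that radial solutions with two nodal regions blow up as $\lambda\to\lambda_1$. The limit is reached from above if $N=4$ and from below if $N=5$ \cite{GG}, and the profile of these solutions is studied in \cite{IP,AGGPV}.

Iacopetti and Vaira \cite{IV} carried this picture over to symmetric domains. They use a Lyapunov--Schmidt reduction in $H^1_0(\Omega)$ and expand the reduced energy. This requires $C^1$ estimates when $N=4$, and a splitting of the remainder together with $L^\infty$ estimates when $N=5$. Li, Vaira, Wei and Wu \cite{LVWW} proved a much more general result, with several bubbles, any eigenvalue and no symmetry. They also shortened the argument by solving the projected equations directly, while keeping the reduction in $H^1_0(\Omega)$ around a linearized operator that varies with the parameters. A classification of one-bubble blow-up was recently given by He, Liu, Wei and Wu \cite{HLWW}.

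Our purpose is to give a simpler proof of the result of \cite{IV}. Let
$$U_\delta(x)=\alpha_N\Big(\frac{\delta}{\delta^2+|x|^2}\Big)^{\frac{N-2}{2}},\qquad \alpha_N=[N(N-2)]^{\frac{N-2}{4}},$$
and let $PU_\delta\in H^1_0(\Omega)$ solve $-\Delta PU_\delta=U_\delta^p$ in $\Omega$. The norm of $H^1_0(\Omega)$ is denoted by $\|\cdot\|$. Throughout the paper we assume that \emph{$0\in\Omega$ and $\Omega$ is invariant under each reflection $x_i\mapsto-x_i$}. By \emph{even} we mean even in each variable.

\begin{theorem}\label{T4}
Let $N=4$ and $\kappa:=8\pi^2e_1(0)^2/\lambda_1$. For every sufficiently small $\e>0$, problem \eqref{BN} with $\lambda=\lambda_1+\e$ has an even sign-changing solution
$$u_\lambda=PU_\delta-\tau e_1+\Phi_\lambda,\qquad \delta=s_{1\lambda}\,e^{-\kappa/\e},\qquad \tau=s_{2\lambda}\,\e^{-1}e^{-\kappa/\e}.$$
As $\e\to0$ we have $s_{j\lambda}\to\bar s_j>0$ for $j=1,2$, and $\|\Phi_\lambda\|=O(\e\tau)$.
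\end{theorem}

\begin{theorem}\label{T5}
Let $N=5$. For every sufficiently small $\e>0$, problem \eqref{BN} with $\lambda=\lambda_1-\e$ has an even sign-changing solution
$$u_\lambda=PU_\delta-\tau e_1+\Phi_\lambda,\qquad \tau=d_{1\lambda}\,\e^{3/4},\qquad \delta=d_{2\lambda}\,\e^{3/2}.$$
As $\e\to0$ we have $d_{j\lambda}\to\bar d_j>0$ for $j=1,2$, and $\|\Phi_\lambda\|=O(\e\tau)$.
\end{theorem}

Theorem \ref{T5} is \cite[Theorem 1.2]{IV}, with a rate for the remainder. (We refer to the arXiv version of \cite{IV}. The formula displayed there has misprints in $\alpha_5$ and in one exponent, and we follow the definitions of $U_\delta$ and $\delta$ in Sections 2 and 3 of that paper.)

Theorem \ref{T4} is \cite[Theorem 1.1]{IV} with corrected scales. The statement in \cite{IV} has $\delta=s_{1\lambda}\,\e\,e^{-1/\e}$ and $\tau$ of order $e^{-1/\e}$. We do not prove it in that form, because in that form it is false, as the next result shows.

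\begin{proposition}\label{nec}
Let $N=4$. Let $u_n$ be even solutions of \eqref{BN} with $\lambda=\lambda_1+\e_n$, $\e_n\to0^+$, and suppose that $\|u_n-PU_{\mu_n}\|\to0$ for some $\mu_n\to0^+$. Then $\mu_ne^{\kappa/\e_n}\to\bar s_1$.
\end{proposition}

\begin{remark}\rm
The scale stated in \cite{IV} would force $\e\,e^{(\kappa-1)/\e}$ to have a finite positive limit, which is impossible for every $\kappa$. The discrepancy arises in \cite[Section 8]{IV}. The critical point of the reduced energy is taken there at a point where the parametrization of $\tau$ has zero derivative, so criticality does not give the equation in the direction of $e_1$. Scales of the type $e^{-c/\e}$ and $\e^{-1}e^{-c/\e}$, with $c$ depending on the domain, already appear in \cite[Theorem 1.1]{LVWW}.
\end{remark}

The idea of the proof is to solve for $|u|^{p-1}u\in L^{2N/(N+2)}$ rather than for $u$. Let $R$ be the inverse of $-\Delta-\lambda$ on the orthogonal complement of $e_1$, and let $\Gamma$ be the Newtonian potential. For $N<6$ the difference $R-\Gamma$ produces functions that are bounded near the origin, so it is small once multiplied by $U_\delta^{p-1}$ (Lemma \ref{key}). Hence the domain, the term $\lambda u$ and the resonance at $\lambda_1$ all drop out of the linear theory. What is left is a single operator on $\RN$, which up to scaling does not depend on any parameter. One contraction then reduces \eqref{BN} to two scalar equations, which are solved by checking signs on the sides of a rectangle. We need no uniform invertibility argument for projected operators, no energy expansion, no derivatives of the remainder and no pointwise bounds on it. The scales are not guessed in advance, but are read off from the two equations.

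Several ingredients have earlier sources. The dual formulation of \eqref{BN} was used variationally by Ambrosetti and Struwe \cite{AS}. Approximating the solution by $(-\Delta-\lambda)^{-1}U_\delta^p$ is an idea of del Pino, Dolbeault and Musso \cite{DDM} in dimension three. Perturbing from the linearization in the whole space is familiar from problems posed on $\RN$, as in \cite{AGP}. As in \cite{LVWW}, we work with the reduced equations rather than with the energy. Proposition \ref{nec} comes from running the reduction backwards, in the spirit of \cite{HLWW}.

\section{Notations and some preliminary results}

We set $f(s)=|s|^{p-1}s$, $m=\frac{N-2}{2}$ and $q=\frac{2N}{N+2}$, so that $q$ is the conjugate exponent of $p+1$. Functions defined only in $\Omega$ are extended by zero. We write $\la g,v\ra=\int_{\RN}gv$, and $|\cdot|_r$, $|\cdot|_{r,D}$ for the norms of $L^r(\RN)$, $L^r(D)$. We fix a ball $B=B_\rho(0)$ with $\overline B\subset\Omega$.

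The parameters $\lambda-\lambda_1$, $\delta>0$ and $\tau\in\mathbb R$ are always small. Constants depend only on $\Omega$. The symbol $o(1)$ and the word ``converges'' refer to the limit $(\lambda,\delta,\tau)\to(\lambda_1,0,0)$.

Put
$$U=U_\delta,\qquad Z=Z_\delta=\delta\,\partial_\delta U_\delta=m\,\frac{|x|^2-\delta^2}{|x|^2+\delta^2}\,U,\qquad V=V_\delta=f'(U)=\frac{N(N+2)\,\delta^2}{(\delta^2+|x|^2)^2}.$$
Then $-\Delta U=U^p$, $-\Delta Z=VZ$ and $|Z|\le mU$. We use the nondegeneracy of the bubble \cite{Rey,BE}: \emph{every solution $v\in D^{1,2}(\RN)$ of $-\Delta v=Vv$ is a linear combination of $Z,\partial_1U,\dots,\partial_NU$.} In particular the even solutions are the multiples of $Z$.

Since $N<6$, we have $|x|^{2-N}\in L^q(\Omega)$ and $V_1\in L^q(\RN)$. Scaling and the bound $U\le\alpha_N\delta^m|x|^{2-N}$ give
\begin{equation}\label{norms}
|U|_{p+1}+|V|_{N/2}\le C,\qquad |V|_q+|U|_{q,\Omega}\le C\delta^m,\qquad |V|_{N/2,\,\RN\setminus B}\le C\delta^2\le C\delta^m,
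\end{equation}
and, by dominated convergence,
\begin{equation}\label{conv}
\delta^{-m}U\text{ and }\delta^{-m}Z\text{ converge in }L^q(\Omega)\text{ and uniformly in }\overline\Omega\setminus B.
\end{equation}
Since $p>2$, for $y\ge0$ and $s\in\mathbb R$ we have
\begin{align}
|f'(y+s)-f'(y)|&\le C(y^{p-2}|s|+|s|^{p-1}),\label{f1}\\
|f(y+s)-f(y)|&\le C(y^{p-1}|s|+|s|^{p}),\label{f2}\\
|f(y+s)-f(y)-f'(y)s|&\le C(y^{p-2}s^2+|s|^{p}).\label{f3}
\end{align}

The two dimensions are distinguished by the quantities
$$\ell=\begin{cases}\delta\log\frac1\delta&\text{if }N=4,\\ \delta^{1/2}&\text{if }N=5,\end{cases}\qquad\qquad
A=\begin{cases}16\pi^2&\text{if }N=4,\\ \int_{\mathbb R^5}U_1^2&\text{if }N=5.\end{cases}$$
In both cases $\delta^m\le\delta\le\ell$ and $\ell^2\le\delta$. We also set $a=\int_\Omega e_1^{p+1}$ and $b=e_1(0)\int_{\RN}U_1^p$. For $N=4$ one finds $b=8\sqrt2\,\pi^2e_1(0)$, so that $\kappa=b^2/(\lambda_1A)$.

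\begin{lemma}\label{int}
The following facts hold.
\begin{enumerate}
\item[(i)] $\la U^p,e_1\ra=b\delta^m+O(\delta^{m+1})$ and $\la VZ,e_1\ra=mb\delta^m+O(\delta^{m+1})$.
\item[(ii)] If $\beta=\beta_{\lambda,\delta}$ converges in $C(\overline\Omega)$, then $\delta^{-m}\la VZ,\beta\ra$ converges.
\item[(iii)] $\int_\Omega UZ=A\delta^m\ell+(c+o(1))\delta^{2m}$ for some constant $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\delta^{-m}U^p$ and $\delta^{-m}VZ$ have the form $\delta^{-N}k(x/\delta)$ with $|k(y)|\le C(1+|y|)^{-N-2}$. Differentiating $\int U^p=\delta^m\int U_1^p$ in $\delta$ gives $\int VZ=m\delta^m\int U_1^p$. Now (i) follows because $e_1$ is Lipschitz on $\RN$, and (ii) follows by dominated convergence.

If $N=5$, then $\int_{\mathbb R^5}UZ=\frac12\delta\partial_\delta(A\delta^2)=A\delta^2$, and $\delta^{-3}\int_{\mathbb R^5\setminus\Omega}UZ$ converges. If $N=4$, then $\delta^{-2}\int_{\Omega\setminus B}UZ$ converges and
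$$\int_BUZ=16\pi^2\delta^2\int_0^{\rho/\delta}\frac{r^3(r^2-1)}{(r^2+1)^3}\,dr,$$
where the integrand is $r^{-1}+O(r^{-3})$ at infinity. This proves (iii).
\end{proof}

We use three solution operators, each acting on $g\in L^q(\RN)$. The first is the Newtonian potential $\Gamma g\in D^{1,2}(\RN)\subset L^{p+1}(\RN)$. The second is the solution $Gg\in H^1_0(\Omega)$ of $-\Delta v=g$ in $\Omega$; thus $PU=G(U^p)$. Both are bounded and symmetric. Since $p+1>N/2$, the $W^{2,p+1}$ estimate \cite[Section 9.6]{GT} shows that
\begin{equation}\label{Gsup}
G:L^{p+1}(\Omega)\to C(\overline\Omega)\ \text{ is bounded.}
\end{equation}
The third is the solution $Rg\in H^1_0(\Omega)$ of
$$-\Delta v-\lambda v=g-\la g,e_1\ra e_1\quad\text{in }\Omega,\qquad \la v,e_1\ra=0.$$
For $\lambda<\lambda_2$ the form $\int|\nabla v|^2-\lambda\int v^2$ is coercive on $\{\la v,e_1\ra=0\}$. So $R:L^q\to H^1_0(\Omega)$ is bounded and depends continuously on $\lambda$ in operator norm, also at $\lambda=\lambda_1$. Directly from the definition,
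\begin{gather}
Rg=v-\la v,e_1\ra e_1\qquad\text{whenever }v\in H^1_0(\Omega)\text{ and }-\Delta v-\lambda v=g\text{ in }\Omega,\label{R1}\\
Rg=Gg+\lambda GRg-\lambda_1^{-1}\la g,e_1\ra e_1.\label{R2}
\end{gather}
Since $e_1$ is even, all three operators preserve evenness.

\section{Setting of the problem}

A function $u\in H^1_0(\Omega)$ solves \eqref{BN} and satisfies $\la u,e_1\ra=-\tau$ if and only if
\begin{equation}\label{dual}
u=Rf(u)-\tau e_1,\qquad \la f(u),e_1\ra=(\lambda-\lambda_1)\tau.
\end{equation}
Indeed, \eqref{dual} follows from \eqref{BN} by \eqref{R1} and by testing with $e_1$. The converse follows by applying $-\Delta-\lambda$ to the first identity. Weak solutions of \eqref{BN} are classical, by \cite{BK} and elliptic regularity.

We look for $f(u)$ in the form $U^p+h$, where $h$ belongs to
$$X=\{h\in L^q(\RN):\ h\text{ is even}\}.$$
Define
$$\psi=\mathbf 1_\Omega\,\big(R(U^p)-U\big),\qquad w=\psi-\tau e_1,\qquad u_h=U+w+Rh.$$
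Outside $\Omega$ we have $u_h=U$. In $\Omega$ we have $u_h=R(U^p+h)-\tau e_1$, which is an even function in $H^1_0(\Omega)$. The first equation in \eqref{dual} therefore holds for $u=u_h|_\Omega$ as soon as $f(u_h)=U^p+h$ in $\RN$, that is,
\begin{equation}\label{eqh}
h-V\Gamma h=M(h),\qquad\text{where}\quad M(h):=f(u_h)-U^p-V\Gamma h\in X.
\end{equation}

\subsection{Scheme of the reduction}
Define $\LL:X\to X$ by
$$\LL h=h-V\Gamma h+\la h,Z\ra VZ.$$
Since $\Gamma$ is symmetric and $\Gamma(VZ)=Z$,
\begin{equation}\label{LZ}
\la\LL h,Z\ra=\la h,Z\ra\int_{\RN}VZ^2.
\end{equation}
We shall solve the auxiliary equation
\begin{equation}\label{aux}
\LL h=M(h)
\end{equation}
for $h$, and then the two scalar equations
\begin{equation}\label{bif}
\la M(h),Z\ra=0,\qquad \la f(u_h),e_1\ra=(\lambda-\lambda_1)\tau
\end{equation}
for $\delta$ and $\tau$. By \eqref{LZ}, equation \eqref{aux} and the first equation in \eqref{bif} give $\la h,Z\ra=0$, and hence \eqref{eqh}. So \eqref{aux} and \eqref{bif} together imply that $u_h|_\Omega$ solves \eqref{BN}.

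\subsection{The approximate solution}
All that we need to know about $R(U^p)$ is in the next lemma.

\begin{lemma}\label{psi}
There is a constant $c_0$ such that
\begin{enumerate}
\item[(i)] $\|R(U^p)-PU\|+|\psi|_{p+1}\le C\delta^m$;
\item[(ii)] $|\psi|_\infty\le C\ell$;
\item[(iii)] $\la VZ,\psi\ra=\lambda A\delta^m\ell+(c_0+o(1))\delta^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\varphi=U-PU$ and $\zeta=Z-G(VZ)$ are harmonic in $\Omega$, with boundary values $U$ and $Z$. By \eqref{conv} and the maximum principle, $\delta^{-m}\varphi$ and $\delta^{-m}\zeta$ converge in $C(\overline\Omega)$. Hence $\delta^{-m}PU$ converges in $L^q$. Formula \eqref{R1} with $v=PU$ reads
$$R(U^p)-PU=\lambda R(PU)-\la PU,e_1\ra e_1.$$
So $\delta^{-m}(R(U^p)-PU)$ converges in $H^1_0(\Omega)$, and $\delta^{-m}\psi$ converges in $L^{p+1}$. This gives (i).

Next, \eqref{R2} with $g=U^p$ gives, in $\Omega$,
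$$\psi=\lambda GU+\delta^m\beta,\qquad \beta:=\delta^{-m}\big(\lambda G\psi-\varphi-\lambda_1^{-1}\la U^p,e_1\ra e_1\big).$$
By \eqref{Gsup} and Lemma \ref{int}(i), $\beta$ converges in $C(\overline\Omega)$. Since $U$ is radially decreasing,
$$U(y)|x-y|^{2-N}\le U(y)|y|^{2-N}+U(x-y)|x-y|^{2-N}.$$
Therefore, with $d=\operatorname{diam}\Omega$,
$$0\le GU(x)\le C\int_\Omega\frac{U(y)}{|x-y|^{N-2}}\,dy\le C\int_0^d\frac{\delta^m\,r}{(\delta^2+r^2)^m}\,dr\le C\ell,$$
which gives (ii). Finally, by the symmetry of $G$,
$$\la VZ,\psi\ra=\lambda\int_\Omega UZ-\lambda\int_\Omega U\zeta+\delta^m\la VZ,\beta\ra.$$
Divided by $\delta^{2m}$, the last two terms converge, by \eqref{conv} and Lemma \ref{int}(ii). Now (iii) follows from Lemma \ref{int}(iii).
\end{proof}

\section{A linear problem}

\begin{lemma}\label{inv}
The operator $\LL$ is an isomorphism of $X$, and the norm of $\LL^{-1}$ does not depend on $\delta$.
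\end{lemma}

\begin{proof}
The isometry $h\mapsto\delta^{-(N+2)/2}h(\cdot/\delta)$ of $X$ reduces the claim to $\delta=1$. The map $h\mapsto V\Gamma h$ is compact by Rellich's theorem, because $V$ is a limit in $L^{N/2}$ of bounded functions with compact support. So it suffices to prove that $\LL$ is injective.

If $\LL h=0$, then $\la h,Z\ra=0$ by \eqref{LZ}, and so $h=V\Gamma h$. Thus $v=\Gamma h$ is an even solution of $-\Delta v=Vv$ in $D^{1,2}(\RN)$. It follows that $h$ is a multiple of $VZ$, and $\la h,Z\ra=0$ forces $h=0$.
\end{proof}

The next estimate is what allows $\Gamma$ to stand in for $R$.

\begin{lemma}\label{key}
For all $h\in X$ we have $|V(Rh-\Gamma h)|_q\le C\delta^m|h|_q$.
\end{lemma}

\begin{proof}
By \eqref{R2} and \eqref{Gsup}, $|Rh-Gh|_\infty\le C|h|_q$. The function $Gh-\Gamma h$ is harmonic in $\Omega$ and its $L^{p+1}$ norm is at most $C|h|_q$. By the mean value property it is bounded by $C|h|_q$ in $B$. Hence, by H\"older's inequality and \eqref{norms},
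\[|V(Rh-\Gamma h)|_q\le|V|_q\,|Rh-\Gamma h|_{\infty,B}+|V|_{N/2,\,\RN\setminus B}\,|Rh-\Gamma h|_{p+1}\le C\delta^m|h|_q.\qedhere\]
\end{proof}

\section{The reduction for $N=4,5$}

Put $\theta=\ell+|\tau|$. The function $w$ vanishes outside $\Omega$, and $|w|_\infty\le C\theta$ by Lemma \ref{psi}(ii).

\subsection{The auxiliary equation}

\begin{proposition}\label{fix}
There is $r>0$ such that, for all sufficiently small $|\lambda-\lambda_1|$, $\delta$ and $|\tau|$, equation \eqref{aux} has exactly one solution $h\in X$ with $|h|_q\le r$. It depends continuously on $(\lambda,\delta,\tau)$, and
\begin{equation}\label{hest}
|h|_q+|M(h)|_q\le C(\delta^m\theta+\theta^p)\le C\theta^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{f2} and \eqref{norms},
$$|M(0)|_q=|f(U+w)-f(U)|_q\le C(\delta^m\theta+\theta^p).$$
Let $|h|_q,|k|_q\le r\le1$ and write
$$M(h)-M(k)=\Big(\int_0^1f'(u_{k+t(h-k)})\,dt-f'(U)\Big)R(h-k)+V(R-\Gamma)(h-k).$$
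We have $|u_{k+t(h-k)}-U|_{p+1}\le C(\theta+r)$. By \eqref{f1} and H\"older's inequality, the factor in brackets has $L^{N/2}$ norm at most $C(\theta+r)$. Together with Lemma \ref{key}, this gives
$$|M(h)-M(k)|_q\le C(\theta+r)\,|h-k|_q.$$
In view of Lemma \ref{inv}, we can fix $r$ so that, for small $\theta$, the map $\LL^{-1}M$ sends the ball $\{|h|_q\le r\}$ into itself with Lipschitz constant at most $\frac12$. Its fixed point satisfies $|h|_q\le C|M(0)|_q$, and \eqref{hest} follows. For each fixed $k$, the element $\LL^{-1}M(k)$ is continuous in $(\lambda,\delta,\tau)$. Hence so is the fixed point.
\end{proof}

\subsection{Estimates for the reduced equations}
With $h$ as in Proposition \ref{fix}, define the continuous functions
$$F(\lambda,\delta,\tau)=\delta^{-m}\la M(h),Z\ra,\qquad E(\lambda,\delta,\tau)=\la f(u_h),e_1\ra.$$
The system \eqref{bif} becomes $F=0$, $E=(\lambda-\lambda_1)\tau$.

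\begin{proposition}\label{red}
The following expansions hold.
\begin{enumerate}
\item[(i)] $F=\lambda A\ell-mb\tau+(c_0+o(1))\delta^m+O(\theta^2+\delta^{-m}\theta^{2p})$.
\item[(ii)] $E=b\delta^m+O(\delta^m\theta+\theta^p)$.
\item[(iii)] $E=-(a+o(1))f(\tau)$ along any sequence of parameters with $\delta^m=o(|\tau|^p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $s=w+Rh$. Then
$$M(h)=Vw+V(R-\Gamma)h+Q,\qquad Q=f(U+s)-f(U)-Vs.$$
We pair each term with $Z$. By Lemmas \ref{psi}(iii) and \ref{int}(i),
$$\la Vw,Z\ra=\lambda A\delta^m\ell+(c_0+o(1))\delta^{2m}-mb\tau\delta^m+O(\delta^m\theta^2).$$
The second term contributes $O(\delta^m\theta^2)$, by Lemma \ref{key} and \eqref{hest}. For the third we use \eqref{f3} and $|Z|\le mU$:
$$|\la Q,Z\ra|\le C\int_\Omega\big(U^{p-1}w^2+U|w|^p\big)+C\int_\Omega\big(U^{p-1}|Rh|^2+U|Rh|^p\big)\le C\delta^m\theta^2+C|h|_q^2.$$
Here the first integral is estimated by $|w|\le C\theta$ and \eqref{norms}, and the second by H\"older's inequality. Since $|h|_q^2\le C(\delta^m\theta^2+\theta^{2p})$, we obtain (i).

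(ii) By \eqref{hest}, the function $f(u_h)-U^p=M(h)+V\Gamma h$ has $L^q$ norm $O(\delta^m\theta+\theta^p)$. Now apply Lemma \ref{int}(i).

(iii) In $\Omega$ we have $u_h+\tau e_1=U+\psi+Rh$. Here $|U|_p=C\delta^{m/p}$, and by Lemma \ref{psi}(i) and \eqref{hest},
$$|\psi+Rh|_p\le C(\delta^m+\theta^2)\le C(\delta+\tau^2).$$
As $m<p$, it follows that $|u_h+\tau e_1|_{p,\Omega}\le C(\delta^{m/p}+\tau^2)=o(|\tau|)$. Thus $u_h/\tau\to-e_1$ in $L^p(\Omega)$, and $f(u_h)/f(\tau)\to-e_1^p$ in $L^1(\Omega)$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{T4} and \ref{T5}]
Let $\lambda=\lambda_1+\e$ if $N=4$, and $\lambda=\lambda_1-\e$ if $N=5$.

\smallskip\noindent\textbf{Step 1: existence.}
Put $t_0=\lambda_1A/(mb)$ and take $\tau=t\ell$ with $t\in I:=[t_0/2,2t_0]$. Then $\theta\le C\ell$. The last error term in Proposition \ref{red}(i) is $O(\ell^2)=o(\delta)$ if $N=4$, and $O(\delta^{5/6})=o(\ell)$ if $N=5$. So, uniformly for $t\in I$,
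\begin{equation}\label{Feq}
F/\ell=mb\,(t_0-t)+o(1).
\end{equation}
We apply Proposition \ref{red}(ii) if $N=4$. If $N=5$ we apply Proposition \ref{red}(iii), which is allowed because $\delta^{3/2}=o(\ell^{7/3})$. Again uniformly for $t\in I$, we get
\begin{equation}\label{Eeq}
\frac E\tau=\begin{cases}(b/t+o(1))\,\omega&\text{if }N=4,\\ -(a\,t^{4/3}+o(1))\,\omega&\text{if }N=5,\end{cases}
\qquad\text{where}\quad
\omega:=\begin{cases}1/\log\frac1\delta&\text{if }N=4,\\ \delta^{2/3}&\text{if }N=5.\end{cases}
\end{equation}
Thus $E/\tau$ has the sign of $\lambda-\lambda_1$, and $\omega/K\le|E/\tau|\le K\omega$ for some constant $K>1$.

Use $\omega$ in place of $\delta$ as a variable and consider, for small $\e$, the rectangle
$$t\in I,\qquad \frac{\e}{2K}\le\omega\le2K\e.$$
The function $F$ is positive on the side $t=t_0/2$ and negative on the side $t=2t_0$. The function $|E/\tau|-\e$ is negative on the side $\omega=\e/(2K)$ and positive on the side $\omega=2K\e$. By the Poincar\'e--Miranda theorem \cite{Mi}, two continuous functions with these signs have a common zero in the rectangle. At that point \eqref{bif} holds, so $u_\lambda=u_h|_\Omega$ is an even solution of \eqref{BN}. Moreover $\delta\to0$ as $\e\to0$.

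\smallskip\noindent\textbf{Step 2: the scales.}
In this step we use only that \eqref{bif} holds with $t\in I$ and $\e,\delta\to0$. By \eqref{Feq}, $t\to t_0$.

If $N=5$, then \eqref{Eeq} says that $\e=(a+o(1))\tau^{4/3}$, and we have $\delta=(\tau/t)^2$. Hence
$$\e^{-3/4}\tau\to\bar d_1:=a^{-3/4},\qquad \e^{-3/2}\delta\to\bar d_2:=(\bar d_1/t_0)^2.$$

If $N=4$, then \eqref{Eeq} gives $1/\e\le C\log\frac1\delta$, so $\ell/\e\to0$. By Proposition \ref{red}(i) and (ii), the equations $F=0$ and $E=\e\tau$ become
$$b\,\frac\tau\delta=\lambda A\log\frac1\delta+c_0+o(1),\qquad \frac\tau\delta=\frac{b+O(\ell)}{\e}=\frac b\e+o(1).$$
Since $b^2/(\lambda A\e)=\kappa/\e-\kappa/\lambda$, eliminating $\tau/\delta$ gives
$$\log\frac1\delta=\frac\kappa\e-\frac\kappa{\lambda_1}-\frac{c_0}{\lambda_1A}+o(1).$$
Therefore
$$\delta\,e^{\kappa/\e}\to\bar s_1:=\exp\Big(\frac\kappa{\lambda_1}+\frac{c_0}{\lambda_1A}\Big),\qquad \e\,\tau\,e^{\kappa/\e}\to\bar s_2:=b\,\bar s_1.$$

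\smallskip\noindent\textbf{Step 3: the remainder and the sign.}
We have $u_\lambda=PU-\tau e_1+\Phi_\lambda$ with $\Phi_\lambda=R(U^p)-PU+Rh$. By Lemma \ref{psi}(i) and \eqref{hest},
$$\|\Phi_\lambda\|\le C(\delta^m+\ell^p).$$
This is $O(\delta)$ if $N=4$ and $O(\tau^{7/3})$ if $N=5$. By Step 2 it is $O(\e\tau)$ in both cases.

Finally, $\la u_\lambda,e_1\ra=-\tau<0$. On the other hand $|u_\lambda-U|_{p+1,\Omega}\le C\tau$, so that $\la u_\lambda,U^p\ra\to\int_{\RN}U_1^{p+1}>0$. Hence $u_\lambda$ changes sign. The same bound shows that $|u_\lambda^-|_{p+1}\to0$, while $u_\lambda^+$ concentrates and blows up at the origin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
We omit the index $n$. Put $\tau=-\la u,e_1\ra$ and $h_\delta=\mathbf 1_\Omega(f(u)-U_\delta^p)\in X$. The hypothesis gives $\tau\to0$ and $|h_\mu|_q\to0$. For each fixed $\sigma>0$, scaling shows that
$$\la h_{\sigma\mu},Z_{\sigma\mu}\ra\to j(\sigma):=\int_{\mathbb R^4}(U_1^p-U_\sigma^p)Z_\sigma.$$
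Here $j(1)=0$ and $j'(1)=-\int V_1Z_1^2<0$. By the intermediate value theorem we can choose $\delta$ with $\delta/\mu\to1$ and $\la h_\delta,Z_\delta\ra=0$. Then $h=h_\delta$ tends to $0$ in $X$.

By \eqref{dual} we have $u=u_h$ in $\Omega$, so \eqref{eqh} holds. Since $\la h,Z\ra=0$, equations \eqref{aux} and \eqref{bif} hold as well. Thus $h$ is the function given by Proposition \ref{fix}, and $F=0$, $E=\e\tau$.

If $\delta=o(|\tau|^3)$ along a subsequence, Proposition \ref{red}(iii) gives $\e=-(a+o(1))\tau^2<0$, a contradiction. Hence $|\tau|^3\le C\delta$. It follows that $\theta^3\le C\delta$ and $\delta^{-1}\theta^6\le C\theta^3$. Now Proposition \ref{red}(i) gives
$$\lambda A\ell-b\tau=o(\ell+|\tau|),$$
that is, $\tau/\ell\to t_0$. Step 2 of the previous proof applies and yields $\delta e^{\kappa/\e}\to\bar s_1$. Since $\mu/\delta\to1$, the claim follows.
\end{proof}

\begin{remark}\rm
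Symmetry was used only to exclude the functions $\partial_iU$ in Lemma \ref{inv}. The same proofs therefore work, in the class of invariant functions, whenever $0\in\Omega$ and $\Omega$ is invariant under a subgroup of $O(N)$ that fixes no nonzero vector. For instance, $\Omega=-\Omega$ is enough.
\end{remark}

\end{document}
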